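# Rigid local systems of bounded Hodge length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belkale proved that there are only finitely many unitary irreducible rigid local systems on $\mathbb P^1$ minus $s$ points whose local eigenvalues are $n$-th roots of unity. He asked whether unitarity can be replaced by a bound $h$ on the length of the Hodge filtration. We prove that it can: the rank is at most $(s-1)^{h-1}\min(s,n)^{nh/2}$. The exponent $h-1$ of $s$ is optimal, and for fixed $s$ the exponent $nh$ is optimal up to a constant factor. In the unitary case the rank is bounded independently of $s$.

## 1. Introduction

Let $\Sigma=\{x_1,\dots,x_s\}\subset\mathbb P^1(\mathbb C)$ with $s\ge3$. We call a complex local system on $\mathbb P^1-\Sigma$ *rigid* if it is irreducible and determined by the conjugacy classes of its local monodromies $A_1,\dots,A_s$. Let $\mathrm{Rig}(n,\Sigma)$ be the set of rigid local systems for which all eigenvalues of all $A_i$ are $n$-th roots of unity. The $A_i$ need not be semisimple.

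Each $V\in\mathrm{Rig}(n,\Sigma)$ underlies a polarizable complex variation of Hodge structure, unique up to a shift ([Si, Cor. 8.1]; see also [DS]). Its nonzero Hodge numbers occur in consecutive degrees, and their number is the *Hodge length* $h(V)$. Thus $h(V)=1$ if and only if $V$ is unitary. Put
$$R(n,s,h)=\sup\{\operatorname{rk}V:\ V\in\mathrm{Rig}(n,\Sigma),\ |\Sigma|=s,\ h(V)\le h\}.$$

### Previous results

Belkale [B, Thm. 1.3.2] matched unitary rigid local systems with certain vertices of the multiplicative eigenvalue polytope, and deduced that $R(n,s,1)<\infty$. His bound depends on $n$ and $s$ and is not estimated. Kiers and Orelowitz showed that $R(3k-1,3,1)\ge(k-1)^2+1$; see [B, §13.6].

Belkale asked whether $R(n,s,h)$ is finite for every $h$ [B, §15, third question, (A) and (B)], and checked this for hypergeometric systems. He also asked whether semisimplicity of the $A_i$ alone bounds the rank [B, §5.9].

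To my knowledge these are the best previous results, and finiteness was open even for $h=2$. Related work computes the Hodge data of a given rigid system [DS], or bounds the Hodge length from above when there are many punctures relative to the rank [W].

### New results

**Theorem A.** *For all $n\ge1$, $s\ge3$ and $h\ge1$,*
$$R(n,s,h)\le (s-1)^{h-1}\min(s,n)^{nh/2}.$$
*In particular, $\mathrm{Rig}(n,\Sigma)$ has only finitely many elements of Hodge length at most $h$.*

If the invariant Hermitian form has signature $(p,q)$, then $h(V)\le2\min(p,q)+1$. So the rank is also bounded in terms of $n$, $s$ and $\min(p,q)$.

**Theorem B.** *Let $V\in\mathrm{Rig}(n,\Sigma)$ be unitary of rank $\ell>1$. Let $e_i$ be the number of distinct eigenvalues of $A_i$, and let $t$ be the number of non-scalar $A_i$. Then*
$$3\le t\le\sum_i(e_i-1)\le n-1,\qquad \ell\le\max(\sqrt5,\,t-1)^{n/2}.$$
*In particular $\ell\le n^{n/2}$, whatever the number of punctures.*

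This applies to all rigid local systems with finite monodromy.

**Theorem C.** *If $\kappa=s-2-s/n\ge0$, then*
$$R(n,s,h)\ \ge\ 2^{\lfloor (n-1)/3\rfloor}\Big(1+\big(2^{\lfloor (n+1)/3\rfloor}-1\big)\kappa\Big)^{h-1}.$$

Together these theorems determine the following orders of growth.

- For fixed $n\ge2$ and $h$, we have $R(n,s,h)=\Theta(s^{h-1})$.
- For fixed $s$, we have $\log R(n,s,h)=\Theta(nh)$, uniformly in $n\ge4$ and $h\ge1$.
- For unitary systems with three punctures, $2^{\lfloor(n-1)/3\rfloor}\le R(n,3,1)\le5^{n/4}$.

Finally, the question about semisimplicity has a negative answer.

**Theorem D.** *There are rigid local systems of arbitrarily large rank on $\mathbb P^1-\{0,1,\infty\}$ with $A_1^{10}=A_2^{10}=A_3^{10}=1$.*

### Method

Simpson's correspondence turns $V$ into a stable graded Higgs bundle on a weighted projective line. For $h=1$ we study its perpendicular category. This part is modelled on work of Geigle–Lenzing [GL2], Hübner–Lenzing, Schofield [Sc] and Derksen–Weyman [DW].

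For $h>1$, rigidity makes the top and bottom Hodge bundles orthogonal. From this we construct an exceptional sequence whose spherical twists preserve stability and shorten the grading. The change in rank is measured by an auxiliary stable object of length one, to which the case $h=1$ applies.

The idea of controlling the spread of a grading by such products of twists comes from Licata–Queffelec [LQ]. The twists generalize Katz's middle convolution [K].

## 2. Higgs sheaves on weighted projective lines

### 2.1. Sheaves

Let $\mathbb X$ be the root stack of $\mathbb P^1$ with orders $p_i\ge1$ at $t$ marked points $x_i$, and let $\mathcal H=\operatorname{coh}\mathbb X$. We recall standard facts from [GL1, GL2, L].

The category $\mathcal H$ is noetherian and hereditary. It has Serre duality $\operatorname{Ext}^1(A,B)=\operatorname{Hom}(B,\tau A)^*$, where $\tau=-\otimes\omega_{\mathbb X}$. Every sheaf is the direct sum of a vector bundle and a torsion sheaf.

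The simple sheaves are of two kinds:

- the skyscrapers $\mathcal O_x$ at unmarked points, which all have the same class $\delta\in K_0(\mathcal H)$;
- sheaves $Z_{ia}$ at $x_i$, for $a\in\mathbb Z/p_i$, with $\tau Z_{ia}=Z_{i,a-1}$ and $\sum_a[Z_{ia}]=\delta$.

A sheaf $S$ is *exceptional* if $\operatorname{End}S=\mathbb C$ and $\operatorname{Ext}^1(S,S)=0$. An indecomposable torsion sheaf is uniserial, and either is exceptional or has a subsheaf of class $\delta$.

The group $K_0(\mathcal H)$ is free of rank $2+\sum(p_i-1)$ and is generated by $\mathcal O$ and the $Z_{ia}$. Write $\langle\ ,\ \rangle$ for the Euler form and $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. The *multiplicities* of $\alpha$ are $m_{ia}(\alpha)=\langle\alpha,Z_{ia}\rangle$. For each $i$ they sum to $\operatorname{rk}\alpha$. Checking on generators gives
$$(\alpha,\beta)=(2-t)\operatorname{rk}\alpha\operatorname{rk}\beta+\sum_{i,a}m_{ia}(\alpha)m_{ia}(\beta).\tag{2.1}$$

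A vector bundle $E$ on $\mathbb X$ is a vector bundle on $\mathbb P^1$ with a descending flag of length $p_i$ in the fibre at each $x_i$. The successive quotients, called *steps*, may be zero. The $a$-th step is $\operatorname{Hom}(E,Z_{ia})^*$ and has dimension $m_{ia}(E)$.

Every line bundle has the form $\mathcal O(\mathbf a)$ with $\mathbf a\in\mathbb Z^t$. Its nonzero step at $x_i$ has index $a_i$, and
$$\operatorname{RHom}(\mathcal O(\mathbf a),\mathcal O(\mathbf b))=R\Gamma\Big(\mathbb P^1,\mathcal O\big(\textstyle\sum_i\lfloor (b_i-a_i)/p_i\rfloor\big)\Big).\tag{2.2}$$
Its nonzero proper subsheaves are isomorphic to $\mathcal O(\mathbf b)$ with $\mathbf b\le\mathbf a$ and $\mathbf b\ne\mathbf a$.

For a collection $\mathcal C$ of sheaves, put
$${}^\perp\mathcal C=\{A\in\mathcal H:\operatorname{RHom}(A,C)=0\text{ for all }C\in\mathcal C\},$$
and define $\mathcal C^\perp$ dually. These subcategories are *wide*, meaning closed under kernels, cokernels and extensions. Since $\mathcal H$ is hereditary,
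$$N\subset P,\quad \operatorname{Ext}^1(P,C)=0\quad\Longrightarrow\quad\operatorname{Ext}^1(N,C)=0.\tag{2.3}$$

### 2.2. Higgs sheaves

Let $\mathcal A$ be the category of sheaves $M$ with a nilpotent Higgs field $\phi:M\to\tau M$. For a bundle, $\phi$ is a logarithmic Higgs field whose residue maps each term of each flag into the next. We regard $\mathcal H\subset\mathcal A$ as the subcategory where $\phi=0$.

Equivalently, $\mathcal A$ consists of the coherent sheaves on the total space $Y$ of $\omega_{\mathbb X}$ that are supported on the zero section. Let $\mathcal D\subset D^b(\operatorname{coh}Y)$ consist of the complexes with cohomology in $\mathcal A$. This category is 2-Calabi–Yau. The standard two-term resolution gives
$$\operatorname{RHom}_Y(M,N)=\operatorname{Cone}\big(\operatorname{RHom}(M,N)\xrightarrow{[\phi,\,\cdot\,]}\operatorname{RHom}(M,\tau N)\big)[-1].\tag{2.4}$$
So the Euler form of $\mathcal D$ is $(\ ,\ )$. We call $M$ *rigid* if $\operatorname{Ext}^1_Y(M,M)=0$.

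A *graded* Higgs sheaf is $M=\bigoplus M^q$ with $\phi(M^q)\subset\tau M^{q-1}$, that is, a $\mathbb G_m$-equivariant object of $\mathcal A$. Its *length* is the number of integers in the smallest interval containing all $q$ with $M^q\neq0$.

### 2.3. Stability

A *form of level $n$* is a homomorphism $\theta:K_0(\mathcal H)\to\mathbb Z$ with $\theta(\delta)=n>0$. It is given by integer *weights* $w_{ia}$, for $a\in\mathbb Z$, satisfying
$$\theta(\mathcal O(\mathbf a))=\sum_iw_{i,a_i},\qquad \theta(Z_{ia})=w_{ia}-w_{i,a-1},\qquad w_{i,a+p_i}=w_{ia}+n.$$
We call $\theta$ *dominant* if all $\theta(Z_{ia})\ge0$. In that case $\theta/n$ is the parabolic degree for the weights $w_{ia}/n$. We will need non-dominant forms too.

As in King [Ki], a nonzero $M\in\mathcal A$ is *$\theta$-stable* if $\theta(M)=0$ and $\theta(N)<0$ for every nonzero proper subobject $N$. This includes subobjects of full rank. We call $M$ *$\theta$-negative* if $\theta(N)<0$ for every nonzero subobject.

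A stable $M$ has only scalar endomorphisms, so it is rigid if and only if $(M,M)=2$. In particular, a stable rigid object of length one is an exceptional sheaf.

**Lemma 2.1.** *Let $\theta$ have level $n$.*

*(a) For each $K\in\mathcal H$, the form $\theta$ is bounded above on the subsheaves of $K$.*

*(b) Let $E\in\mathcal H$ be $\theta$-stable. If $Q\ne0$ is a quotient of $E^{\oplus m}$ with $\operatorname{Hom}(Q,E)=0$, then $\theta(Q)>0$.*

*Proof.* (a) Filter $K$ by simple sheaves and line bundles. For a line bundle, use the description of its subsheaves and the fact that $w_{ib}\to-\infty$ as $b\to-\infty$.

(b) The sheaf $Q$ has a filtration whose factors are nonzero quotients of $E$. Each factor has $\theta\ge0$, with equality only if it is $E$. The top factor is not $E$. ∎

## 3. Spherical twists

By (2.4), an exceptional sheaf $S$ is a 2-spherical object of $\mathcal D$. By Seidel–Thomas [ST], there are mutually inverse autoequivalences defined by the triangles
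$$\operatorname{RHom}_Y(S,X)\otimes S\to X\to T_SX,\qquad T_S^{-1}X\to X\to\operatorname{RHom}_Y(X,S)^*\otimes S.\tag{3.1}$$
We have $T_SS=S[-1]$. Both functors act on $K_0$ by the reflection $\sigma_S(\alpha)=\alpha-(S,\alpha)[S]$. This reflection fixes $\delta$, so $\theta\circ\sigma_S$ has the same level as $\theta$.

Place $S$ in degree $0$. For graded $X$, the triangles (3.1) are then equivariant.

**Lemma 3.1.** *Let $M\in\mathcal A$ be graded in degrees $[0,d]$, where the extreme pieces may be zero.*

*(a) The cohomology sheaves of the degree $q$ part of $T_S^{\pm1}M$ lie in every wide subcategory containing $M^q$ and $S$.*

*(b) If $\operatorname{RHom}(S,M^0)=0$, then $T_S^{-1}M$ is graded in degrees $[0,d]$, and its degree $d$ part $X$ satisfies $\operatorname{RHom}(X,S)=0$.*

*(c) If $\operatorname{RHom}(M^d,S)=0$, then $T_SM$ is graded in degrees $[0,d]$.*

*Proof.* Part (a) follows from (3.1).

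By (2.4), the degree $q$ part of $\operatorname{RHom}_Y(M,S)^*\otimes S$ is $(C^q)^*\otimes S$, where
$$C^q=\operatorname{Cone}\big(\operatorname{RHom}(M^q,S)\to\operatorname{RHom}(M^{q+1},\tau S)\big)[-1].$$
This vanishes for $q\notin[-1,d]$. Under the hypothesis of (b), it also vanishes for $q=-1$, by Serre duality. In degree $d$ the triangle is
$$X\to M^d\to\operatorname{RHom}(M^d,S)^*\otimes S,$$
with the canonical second map. That map becomes an isomorphism under $\operatorname{RHom}(-,S)$, which proves (b).

Similarly, the degree $q$ part of $\operatorname{RHom}_Y(S,M)$ is built from $\operatorname{RHom}(S,M^q)$ and $\operatorname{RHom}(S,\tau M^{q-1})$. Serre duality gives (c). ∎

**Definition.** An exceptional sheaf $S$ is:

- *$\theta$-good* if $\theta(S)>0$ and, for all $m$, every nonzero $K\subset S^{\oplus m}$ with $\operatorname{Hom}(S,K)=0$ has $\theta(K)<0$;
- *$\theta$-cogood* if $\theta(S)<0$ and, for all $m$, every nonzero quotient $Q$ of $S^{\oplus m}$ with $\operatorname{Hom}(Q,S)=0$ has $\theta(Q)>0$.

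**Lemma 3.2.** *Put $\theta'=\theta\circ\sigma_S$.*

*(a) If $S$ is $\theta$-good and $F$ is $\theta$-negative, then $H^0(T_S^{-1}F)\oplus S$ is $\theta'$-negative.*

*(b) If $S$ is $\theta$-good and $M$ is $\theta$-stable, then $T_S^{-1}M$ lies in $\mathcal A$ and is $\theta'$-stable.*

*(c) If $S$ is $\theta$-cogood and $M$ is $\theta$-stable, then $T_SM$ lies in $\mathcal A$ and is $\theta'$-stable.*

*Proof.* Write $T=T_S$ and take all morphisms in $\mathcal D$. For $A\in\mathcal A$, the complexes $T^{\pm1}A$ have cohomology only in degrees $-1,0,1$, and
$$\begin{aligned}H^{-1}(TA)&=\ker(\operatorname{Hom}(S,A)\otimes S\to A),& H^1(TA)&=\operatorname{Ext}_Y^2(S,A)\otimes S,\\ H^{-1}(T^{-1}A)&=\operatorname{Hom}(S,A)\otimes S,& H^1(T^{-1}A)&=\operatorname{coker}(A\to\operatorname{Hom}(A,S)^*\otimes S).\end{aligned}$$

Suppose that $S$ is good. A proper subsheaf of $S$ receives no nonzero map from $S$, so every nonzero quotient of $S$ has $\theta>0$. Hence $\operatorname{Hom}(S,F)=\operatorname{Hom}(S,M)=0$.

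Put $X=F\oplus S[-1]$ in case (a) and $X=M$ in case (b). Then neither $X$ nor $X'=T^{-1}X$ has cohomology in negative degrees.

Let $0\neq N\subset H^0(X')$, and let $Q$ be the cone of $N\to X'$. Then $Q$ has no cohomology in negative degrees, so $H^{-2}(TQ)=0$. Moreover,
$$K:=H^{-1}(TQ)=H^{-1}(TH^0Q)$$
is a subsheaf of some $S^{\oplus m}$ with $\operatorname{Hom}(S,K)=0$.

The triangle $TN\to X\to TQ$ gives $H^{-1}(TN)=0$ and an exact sequence
$$0\to K\to H^0(TN)\to J\to0,\qquad J\subset H^0(X).$$
Writing $H^1(TN)=S^{\oplus e}$, we get
$$\theta'(N)=\theta([TN])=\theta(K)+\theta(J)-e\,\theta(S).$$
All three terms are nonpositive. If their sum is zero, then $K=0$, $e=0$, $\theta(J)=0$ and $J=TN\ne0$. This is impossible in case (a), which proves (a). In case (b) it forces $J=M$, so $N\to X'$ is an isomorphism.

To finish (b), we show that $H^1(T^{-1}M)=0$. Let $I$ be the image of $M\to\operatorname{Hom}(M,S)^*\otimes S$. The subsheaf $\operatorname{Hom}(S,I)\otimes S$ of $I$ is a direct summand of the target. Hence
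$$I=(\operatorname{Hom}(S,I)\otimes S)\oplus K',\qquad\operatorname{Hom}(S,K')=0.$$
Since $K'$ is a quotient of $M$, we have $\theta(K')\ge0$, so $K'=0$ by goodness. Thus $I=W\otimes S$ for a subspace $W\subset\operatorname{Hom}(M,S)^*$. A morphism $M\to S$ that annihilates $W$ is zero, so $W$ is the whole space.

The proof of (b) uses only the triangulated structure, the heart $\mathcal A$ and Calabi–Yau duality. Applying it to $\mathcal D^{\rm op}$ and $-\theta$ proves (c). ∎

**Lemma 3.3 (normalization).** *Let $M$ be a $\theta$-stable rigid graded Higgs sheaf. There are a dominant form $\bar\theta$ of the same level and a $\bar\theta$-stable rigid graded Higgs sheaf $\bar M$ such that:*

1. *$\operatorname{rk}\bar M^q=\operatorname{rk}M^q$ for all $q$;*
2. *at each marked point, the pairs $(w_{ia}\bmod n,\ m_{ia})$ are changed only by a permutation;*
3. *$\bar M$ is a vector bundle or an exceptional simple sheaf.*

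*In particular, if $\operatorname{rk}M>0$, then all multiplicities of $M$ are nonnegative. If $\operatorname{rk}M=0$, then exactly two are nonzero, and they are $1$ and $-1$.*

*Proof.* If $\theta(Z_{ia})<0$, then $p_i\ge2$ and $Z_{ia}$ is exceptional. It is cogood because it is simple. Apply Lemma 3.2(c).

This twist does not change $M$ away from $x_i$. It exchanges $m_{i,a-1}$ with $m_{ia}$, and it exchanges $w_{i,a-1}$ with $w_{ia}$ periodically. Consider the pairs $b<c$ with $w_{ib}>w_{ic}$, modulo translation by $p_i$. There are finitely many because $n>0$, and their number drops by one. So finitely many such twists make the form dominant.

The torsion subsheaf of $\bar M$ is then a Higgs subsheaf with $\bar\theta\ge0$, so it is $0$ or $\bar M$. In the second case every subobject has $\bar\theta\ge0$, so $\bar M$ is simple in $\mathcal A$. Being nilpotent and rigid, it is an exceptional simple sheaf. ∎

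## 4. Local systems and Higgs sheaves

We use two known theorems.

**Katz** [K, §1.1]. For an irreducible local system of rank $\ell$,
$$(2-s)\ell^2+\sum_i\dim C(A_i)\le2,$$
where $C(A_i)$ is the centralizer. Equality holds if and only if the local system is rigid.

**Simpson** [Si]. Irreducible polarizable complex variations of Hodge structure on $\mathbb P^1-\Sigma$ correspond to stable parabolic systems of Hodge bundles of parabolic degree zero, with the same Hodge numbers. At $x_i$, the graded piece of parabolic weight $\alpha$ corresponds to the generalized eigenspace of $A_i$ for $\exp(-2\pi\sqrt{-1}\alpha)$. The nilpotent residue on this piece has the same Jordan block sizes as $A_i$ on that eigenspace.

**Proposition 4.1.** *(a) Let $V\in\mathrm{Rig}(n,\Sigma)$ have rank $\ell$. Mark $\Sigma$ with $p_i=n\ell$ and $w_{ia}=\lfloor a/\ell\rfloor$. Then $V$ gives a $\theta$-stable rigid graded Higgs bundle $M$ of rank $\ell$ and length $h(V)$. This remains true after adding a marked point $x_0$ with $p_0=2$, weights $(0,0)$ and multiplicities $(\ell,0)$.*

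*(b) Let the marked points be $\Sigma$ and let $\theta$ have level $n$. A $\theta$-stable rigid graded Higgs sheaf of rank $\ell>0$ and length at most $h$ gives $V\in\mathrm{Rig}(n,\Sigma)$ of rank $\ell$ with $h(V)\le h$. If at each point the weights $w_{ia}$, for $0\le a<p_i$, are distinct modulo $n$, then all $A_i$ are semisimple.*

*Proof.* (a) Take the system of Hodge bundles of $V$. Let $G_w$ be its graded piece of weight $w/n$ at $x_i$, for $0\le w<n$, and let $\rho$ be the residue on $G_w$. Refine the flag so that its step with index $\ell w+k$ is
$$\rho^kG_w/\rho^{k+1}G_w\qquad(0\le k<\ell).$$
Since $\rho$ is homogeneous, this defines a graded Higgs bundle $M$ on $\mathbb X$. The dimensions of these steps form the partition dual to the Jordan type. Hence $\sum_am_{ia}^2=\dim C(A_i)$, and $(M,M)=2$.

It remains to check stability. Let $N$ be a nonzero proper subobject. If $\operatorname{rk}N<\ell$, then $\theta(N)$ is at most the value of $\theta$ on the saturation of $N$, which is negative.

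Otherwise $M/N$ is torsion, and it has a simple quotient $Z$ with zero Higgs field. It suffices to show that $\theta(Z)>0$. If $\theta(Z)=0$, then $Z=Z_{ia}$ with $w_{i,a-1}=w_{ia}$. By construction, the residue then maps step $a-1$ onto step $a$. So there is no nonzero Higgs morphism $M\to Z_{ia}$, a contradiction. The same argument covers $x_0$.

(b) By Lemma 3.3, we may assume that $\theta$ is dominant and $M$ is a bundle. Merging steps of equal weight gives a stable parabolic system of Hodge bundles of degree zero. This gives an irreducible $V$ with the stated rank, eigenvalues and bound on the length.

An element $\rho$ of the nilradical $\mathfrak n$ of a parabolic subalgebra $\mathfrak p$ has centralizer of dimension at least $\dim\mathfrak p/\mathfrak n$, because $[\mathfrak p,\rho]\subset\mathfrak n$. Thus $\dim C(A_i)\ge\sum_am_{ia}^2$. Since $(M,M)=2$, Katz's theorem shows that $V$ is rigid.

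If the weights are distinct modulo $n$, no steps are merged, so the residues on the graded pieces vanish. ∎

## 5. Length one

**Proposition 5.1.** *Let $\theta$ have level $n$, and let $E$ be a $\theta$-stable exceptional bundle of rank $\ell>1$. Let $e_i$ be its number of nonzero multiplicities at $x_i$, and let $t$ be the number of $i$ with $e_i\ge2$. Then the inequalities of Theorem B hold.*

*Proof.* Delete the zero steps of $E$. That is, pass to ${}^\perp\{Z_{ia}:m_{ia}(E)=0\}$, which is the category of sheaves on the weighted projective line with orders $e_i$ [GL2, §9]. Its inclusion is exact and preserves rank and $\delta$, so $E$ remains stable of level $n$. Unmark the points with $e_i=1$.

There are now $t$ marked points, and all multiplicities of $E$ are positive. If $t\le2$, then (2.1) gives $2=(E,E)\ge2\ell$. Hence $t\ge3$.

Let $\mathcal P={}^\perp E$. Every simple sheaf $Z$ has $\operatorname{Ext}^1(Z,E)=\operatorname{Hom}(E,\tau Z)^*\ne0$. By (2.3), all objects of $\mathcal P$ are therefore bundles. In particular, they have finite length in $\mathcal P$.

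Choose an unmarked point $x$ and form the universal extension
$$0\to E^{\oplus\ell}\to I\to\mathcal O_x\to0.$$
Then $I\in\mathcal P$, $\operatorname{rk}I=\ell^2$ and $\theta(I)=n$. For $P\in\mathcal P$ we have
$$\operatorname{RHom}(P,I)=\operatorname{RHom}(P,\mathcal O_x)=\mathbb C^{\operatorname{rk}P},$$
concentrated in degree zero. So $I$ is an injective cogenerator of $\mathcal P$. It follows that $\mathcal P$ has finitely many simple objects $S_1,\dots,S_k$, and
$$I=\bigoplus_j I_j^{\oplus r_j},$$
where $r_j=\operatorname{rk}S_j$ and $I_j$ is the injective hull of $S_j$ in $\mathcal P$.

Since $\operatorname{Ext}^1(E,E)=0$, a surjection $E\to\mathcal O_x$ lifts to $I$. So $I$, and hence each $I_j$, is a quotient of $E^{\oplus(\ell+1)}$. Lemma 2.1(b) gives $\theta(I_j)\ge1$. Therefore
$$\sum_jr_j\le\sum_jr_j\,\theta(I_j)=n.\tag{5.1}$$

For any sheaf $X$, the cone of $X\to\operatorname{RHom}(X,E)^*\otimes E$ has its cohomology in $\mathcal P$. So $E,S_1,\dots,S_k$ generate $K_0(\mathcal H)$, and
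$$1+\sum_i(e_i-1)\le k\le n.$$

It remains to bound $\ell$. The category $\mathcal P$ is the module category of a finite-dimensional hereditary algebra, so its Ext-quiver has no oriented cycles. Put $\varepsilon_{jj'}=\dim\operatorname{Ext}^1(S_j,S_{j'})$. For $j\ne j'$, formula (2.1) gives
$$\varepsilon_{jj'}\le-(S_j,S_{j'})\le(t-2)r_jr_{j'}.$$

Since $\langle S_j,I_{j'}\rangle=\delta_{jj'}$, the matrix expressing the $[I_{j'}]$ in terms of the $[S_j]$ is $(1-\varepsilon)^{-1}=\sum_{m\ge0}\varepsilon^m$. A path in an acyclic quiver visits a set $J$ of vertices in an order determined by $J$. Hence
$$\ell^2=r^{\mathsf T}(1-\varepsilon)^{-1}r\le\sum_{\emptyset\ne J\subset\{1,\dots,k\}}(t-2)^{|J|-1}\prod_{j\in J}r_j^2\le\prod_j\big(1+(t-2)r_j^2\big).$$
For integers $r\ge1$ we have $1+r^2\le5^{r/2}$, and $1+cr^2\le(1+c)^r$ when $c\ge2$. Now (5.1) finishes the proof. ∎

**Proof of Theorem B.** For unitary $V$, Proposition 4.1(a) gives a stable exceptional bundle whose nonzero multiplicities are those of the eigenvalues. Apply Proposition 5.1. ∎

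## 6. Shortening the grading

Fix $s\ge3$. Let $\mathbb X$ have marked points $x_0,x_1,\dots,x_s$, with $p_0=2$. Put $u=\min(s,n)^{n/2}$. By Proposition 5.1, every exceptional sheaf on $\mathbb X$ that is stable for some form of level $n$ has rank at most $u$.

Theorem A follows from Proposition 4.1(a) and the next result. Its finiteness assertion holds because, in a given rank, there are only finitely many possible local conjugacy classes.

**Proposition 6.1.** *Let $\theta$ have level $n$. Let $M$ be a $\theta$-stable rigid graded Higgs sheaf of length at most $h$, and suppose that one of its two multiplicities at $x_0$ is zero. Then $\operatorname{rk}M\le(s-1)^{h-1}u^h$.*

*Proof.* We use induction on $h$. The case $h=1$ was just noted, and there is nothing to prove in rank zero. By Lemma 3.3 and induction, we may assume that $\theta$ is dominant and that $M$ is a bundle graded in degrees $[0,d]$, where $d=h-1\ge1$ and $M^0,M^d\ne0$.

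**Step 1: the initial data.** Let $Z$ be the simple sheaf at $x_0$ with $\langle M,Z\rangle=0$. Replace $\theta$ by $\theta-\theta(Z)\langle\,\cdot\,,Z\rangle$. This preserves the level and $\theta(M)$, and it does not increase the value on any subsheaf of $M$. So $M$ remains stable. Now $\theta(Z)=0$, so $Z$ is stable too.

Put $F=M^0$. The multiplicities at $x_0$ give
$$\operatorname{RHom}(M^d,Z)=0,\qquad\langle Z,F\rangle=-\operatorname{rk}F<0,\qquad (M,Z)=-\operatorname{rk}M.\tag{6.1}$$

By (2.4), the part of $\operatorname{RHom}_Y(M,M)$ that lowers the grading by $d$ is $\operatorname{RHom}(M^d,M^0)$. All endomorphisms of $M$ are scalar, and $\operatorname{Ext}_Y^1(M,M)=0$. Hence
$$\operatorname{RHom}(M^d,F)=0.\tag{6.2}$$

**Step 2: the recursion.** Start from $\theta_0=\theta$, $M_0=M$, $Z_0=Z$ and $F_0=F$. We will choose exceptional sheaves $S_1,S_2,\dots$ and set
$$\theta_j=\theta_{j-1}\circ\sigma_{S_j},\qquad M_j=T_{S_j}^{-1}M_{j-1},\qquad Z_j=T_{S_j}^{-1}Z_{j-1},\qquad F_j=H^0(T_{S_j}^{-1}F_{j-1})\oplus S_j.$$
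Put
$$\mathcal P_j={}^\perp\{F,Z,S_1,\dots,S_j\},\qquad\mathcal Q_j=\mathcal P_j^\perp.$$
We maintain the following properties.

1. $S_i\in\mathcal P_{i-1}$ for $1\le i\le j$.
2. $M_j$ is a $\theta_j$-stable rigid Higgs sheaf graded in degrees $[0,d]$, with $M_j^d\in\mathcal P_j$ and $M_j^0\in\mathcal Q_j$.
3. $Z_j$ is a $\theta_j$-stable exceptional sheaf in $\mathcal Q_j$.
4. $F_j$ is a $\theta_j$-negative sheaf in $\mathcal Q_j$.

These hold for $j=0$ by (6.1) and (6.2). Suppose that they hold through stage $j$. Note that
$$[Z_j]-[Z]\ \text{ and }\ [M_j]-[M]\ \text{ lie in }\ \textstyle\sum_{i\le j}\mathbb Z[S_i].\tag{6.3}$$

**Step 3: subsheaves of objects of $\mathcal P_j$.**

*Claim.* If $0\ne K\subset P\in\mathcal P_j$ and $\theta_j(K)\ge0$, then $K$ contains a nonzero object of $\mathcal P_j$.

By (2.3), every subsheaf of $K$ has vanishing $\operatorname{Ext}^1$ into $\mathcal Q_j$. Using Lemma 2.1(a), choose a nonzero $N\subset K$ with $\theta_j(N)$ maximal. Among such $N$, choose one with $\dim\operatorname{Hom}(N,Z_j)$ minimal. Every quotient of $N$ has $\theta_j\ge0$, so $\operatorname{Hom}(N,F_j)=0$.

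Suppose there is a nonzero map $N\to Z_j$. It is surjective because $Z_j$ is stable. Its kernel $N'$ satisfies $\theta_j(N')=\theta_j(N)$ and
$$\dim\operatorname{Hom}(N',Z_j)=\langle N',Z_j\rangle=\dim\operatorname{Hom}(N,Z_j)-1.$$
The choice of $N$ forces $N'=0$. Then (6.3), property 1 and (6.1) give
$$0\le\langle N,F\rangle=\langle Z_j,F\rangle=\langle Z,F\rangle<0,$$
a contradiction. So $\operatorname{Hom}(N,Z_j)=0$.

The functor $\operatorname{Hom}(N,-)$ is exact on $\mathcal Q_j$. For $1\le i\le j$, this category contains the exact sequence
$$H^0(T_{S_i}^{-1}F_{i-1})\to F_{i-1}\to\operatorname{Hom}(F_{i-1},S_i)^*\otimes S_i.$$
So if the functor kills $F_i$, it kills $F_{i-1}$. By descending induction it kills $F$ and all of $S_1,\dots,S_j$. Finally, (6.3) gives
$$\dim\operatorname{Hom}(N,Z)=\langle N,Z\rangle=\langle N,Z_j\rangle=0.$$
Thus $N\in\mathcal P_j$, which proves the Claim.

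**Step 4: the next twist.** If $M_j$ has length less than $h$, stop. Otherwise $M_j^d$ is a nonzero proper Higgs quotient of $M_j$. Since $\mathcal P_j$ is noetherian, $M_j^d$ has a quotient $S$ that is simple in $\mathcal P_j$. Then $\operatorname{End}S=\mathbb C$, and stability of $M_j$ gives $\theta_j(S)>0$.

Let $U$ be an iterated extension of copies of $S$. Every nonzero subobject of $U$ in $\mathcal P_j$ contains a copy of $S$. So the Claim gives
$$0\ne K\subset U,\quad\operatorname{Hom}(S,K)=0\quad\Longrightarrow\quad\theta_j(K)<0.\tag{6.4}$$

We show that $S$ is exceptional. Being indecomposable, it is either torsion or a bundle.

If $S$ is torsion and not exceptional, it has a subsheaf of class $\delta$. This contradicts (2.3), because $\operatorname{Ext}^1(S,F)=0$ and $\langle\delta,F\rangle<0$.

Suppose that $S$ is a bundle with $\operatorname{Ext}^1(S,S)\ne0$. Put $U_1=S$ and choose nonsplit extensions
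$$0\to U_m\to U_{m+1}\to S\to0.$$
These exist because $\operatorname{Ext}^1(S,U_m)$ surjects onto $\operatorname{Ext}^1(S,S)$. By induction, $\operatorname{Hom}(S,U_m)$ is spanned by the inclusion of the subbundle $U_1$. Choose a map $U_m\to\mathcal O_x$, at an unmarked point, that is nonzero on $U_1$. Its kernel satisfies the hypotheses of (6.4). Hence $m\,\theta_j(S)<n$ for all $m$, which is impossible.

So $S$ is exceptional, and by (6.4) it is $\theta_j$-good. Put $S_{j+1}=S$.

Lemma 3.2(a),(b) gives the stability and negativity required at stage $j+1$. Rigidity is preserved because twists are equivalences. Since $S\in\mathcal P_j$, the functor $\operatorname{RHom}(S,-)$ vanishes on $M_j^0$, $Z_j$ and $F_j$. So Lemma 3.1(a),(b) shows that:

- $M_{j+1}$ is graded in degrees $[0,d]$, and $M_{j+1}^d\in\mathcal P_j\cap{}^\perp S=\mathcal P_{j+1}$;
- $Z_{j+1}$ and $F_{j+1}$ are graded in degree $0$, so their Higgs fields vanish;
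- $M_{j+1}^0$, $Z_{j+1}$ and $F_{j+1}$ lie in $\mathcal Q_{j+1}$.

Thus properties 1–4 hold at stage $j+1$.

**Step 5: the rank.** By property 1, the matrix $\langle S_i,S_{i'}\rangle$ is unitriangular, so the classes $[S_i]$ are linearly independent. The recursion therefore stops, say at stage $k$.

Then $M_k$ has length at most $h-1$, and $\langle M_k,Z\rangle=0$ by (6.3). The induction hypothesis and property 3 give
$$\operatorname{rk}M_k\le(s-1)^{h-2}u^{h-1},\qquad\operatorname{rk}Z_k\le u.$$
Reflections preserve $(\ ,\ )$, so (6.1) gives
$$\operatorname{rk}M=-(M_k,Z_k)\le(s-1)\max(1,\operatorname{rk}M_k)\max(1,\operatorname{rk}Z_k).$$
The inequality follows from (2.1), with $s+1$ marked points, and the last assertion of Lemma 3.3. If both ranks are positive, all multiplicities are nonnegative. If exactly one rank is zero, the left side is at most the other rank. If both are zero, it is at most $2\le s-1$.

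This completes the induction and proves Theorem A. ∎

## 7. Lower bounds

We now twist by line bundles, which is the Higgs form of middle convolution. The marked points are $x_1,\dots,x_s$.

**Lemma 7.1.** *Let $\theta$ have level $n$, and let $L=\mathcal O(\mathbf a)$ satisfy $\theta(L)=-c$ with $0<c<n$. Suppose that $w_{ib}<w_{i,a_i}$ for all $i$ and all $b<a_i$. Then $L$ is $\theta$-cogood.*

*The weights of $\theta\circ\sigma_L$ are obtained by adding $c$ to $w_{ia}$ whenever $a\equiv a_i\pmod{p_i}$, and then adding $c(2-s)$ to all weights at $x_1$.*

*Proof.* The form $\psi=\theta+c\langle\,\cdot\,,L\rangle$ has level $n-c$, and $\psi(L)=0$. For $\mathbf b\le\mathbf a$ with $\mathbf b\ne\mathbf a$, put $q_i=\lfloor(a_i-b_i)/p_i\rfloor$. By (2.2),
$$\psi(\mathcal O(\mathbf b))=\sum_i(w_{i,b_i+q_ip_i}-w_{i,a_i})-(n-c)\sum_iq_i<0.$$
So $L$ is $\psi$-stable.

If $Q\ne0$ is a quotient of $L^{\oplus m}$ with $\operatorname{Hom}(Q,L)=0$, then $\langle Q,L\rangle\le0$. Lemma 2.1(b) gives $\theta(Q)\ge\psi(Q)>0$.

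The last assertion follows from $\theta\circ\sigma_L=\theta+c(L,\cdot)$ and (2.1). ∎

### Proof of Theorem C

The hypothesis $\kappa\ge0$ implies $n\ge2$. Let $(\theta,M)$ come from Proposition 4.1(a), without $x_0$. Say $M$ has rank $\ell$ and is graded in degrees $[0,h-1]$.

Choose $k\le(n+1)/3$ and $v\in\mathbb Z^s$ with $\sum v_i=-2$. For $1\le b\le k$, put
$$v^b=v+b\,(2,2,-3,0,\dots,0),\qquad L_b=\mathcal O(\ell v^b).$$
Then $\theta(L_b)=b-2$. Since $3(k-1)\le n-2$, formula (2.2) gives
$$\operatorname{RHom}(L_b,L_c)=0,\qquad(L_b,L_c)=-1\qquad(b<c).\tag{7.1}$$

*Stability.* We claim that $L_1,\dots,L_k$ are successively cogood. Just before the $b$-th twist, the form is $\theta+\sum_{c<b}(L_c,\cdot)$. It takes the value $-1$ on $L_b$.

To check the weight condition of Lemma 7.1, we may ignore the constant added at $x_1$. For $i\le3$, the previous twists have raised by one the weights of the distinct steps $\ell v_i^c$, for $c<b$. Since $v_i^b-v_i^c\not\equiv0,1\pmod n$, every step preceding $\ell v_i^b$ still has smaller weight. For $i>3$, only the step $\ell v^b_i$ and its translates have been raised. This proves the claim.

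Hence $M'=T_{L_k}\cdots T_{L_1}M$ is a stable rigid graded Higgs sheaf, for a form of level $n$.

*Length.* Regard $M$ as graded in degrees $[0,h]$, with $M^h=0$. Just before the $b$-th twist, the degree $h$ part lies in the wide subcategory generated by $L_1,\dots,L_{b-1}$. By (7.1), it therefore lies in ${}^\perp L_b$. Lemma 3.1(c) shows inductively that $M'$ has length at most $h+1$.

*Rank.* By (7.1), the class $\sigma_{L_k}\cdots\sigma_{L_{b+1}}[L_b]$ has rank $2^{k-b}$. Telescoping the product of reflections gives
$$\operatorname{rk}M'=\ell-\sum_{b=1}^k2^{k-b}(L_b,M),\qquad -(L_b,M)=(s-2)\ell-\sum_im_{i,\ell v_i^b}(M).\tag{7.2}$$

Average over all $v$ modulo $n$ with $\sum v_i\equiv-2$. Each such class has a lift with sum exactly $-2$. Each $v_i^b$ is uniformly distributed modulo $n$, so $m_{i,\ell v_i^b}(M)$ has average at most $\ell/n$. Thus some $v$ gives
$$\operatorname{rk}M'\ge\big(1+(2^k-1)\kappa\big)\ell.$$
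By Proposition 4.1(b),
$$R(n,s,h+1)\ge\Big(1+\big(2^{\lfloor(n+1)/3\rfloor}-1\big)\kappa\Big)R(n,s,h).\tag{7.3}$$

*The unitary case.* Now take $\ell=1$, $M=\mathcal O$, $k=\lfloor(n-1)/3\rfloor$ and $v=(-1,-1,0,\dots,0)$. By (2.2), we have $\operatorname{RHom}(\mathcal O,L_b)=0$ and $(\mathcal O,L_b)=-1$ for all $b$.

Lemma 3.1(c) now applies at every stage with $d=0$, so $M'$ has length one. By (7.2), its rank is $2^k$. Hence $R(n,s,1)\ge2^{\lfloor(n-1)/3\rfloor}$. Together with (7.3), this proves the theorem. ∎

### Proof of Theorem D

Take $s=3$, $n=10$ and $p_i=5$. Start with $M=\mathcal O$ and $w_{ia}=a$ for $0\le a\le4$.

We repeatedly twist by a line bundle with $\theta=-5$ and then normalize by Lemma 3.3. Up to permutation, the weights change only by multiples of $5$. So at every stage the five steps at each point can be labelled by their distinct weights modulo $5$. After normalization the weights are strictly increasing, so every line bundle with $\theta=-5$ is cogood by Lemma 7.1.

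For $b=0,1,2,3$, let $\beta_b$ be the rank one multiplicity vector supported at the labels $(b,b,-2b)$. By (2.1), $(\beta_b,\beta_b)=2$ and $(\beta_b,\beta_c)=-1$ for $b\ne c$.

A line bundle with multiplicities $\beta_b$ has $\theta\equiv5\eta_b\pmod{10}$ for some $\eta_b\in\mathbb Z/2$. If $\eta_b=1$, we can choose such a line bundle with $\theta=-5$. Twisting by it fixes $\eta_b$ and changes every other $\eta_c$.

Initially $(\eta_1,\eta_2,\eta_3)=(1,1,0)$. Twisting in the order $b=2,3,1$ gives
$$(1,1,0)\to(0,1,1)\to(1,0,1)\to(1,1,0),$$
so this cycle can be repeated indefinitely.

The multiplicity vector of $M$ always has the form $\beta_0+y_1\beta_1+y_2\beta_2+y_3\beta_3$. A twist replaces $y_b$ by $1+y_c+y_{c'}-y_b$, where $\{b,c,c'\}=\{1,2,3\}$. The successive values therefore satisfy
$$z_{j+3}=1+z_{j+1}+z_{j+2}-z_j,\qquad z_{-1}=z_0=z_1=0,$$
whose solution is $z_j=\lfloor j^2/4\rfloor$. The ranks $1+z_j+z_{j+1}+z_{j+2}$ are $1,2,4,8,13,20,\dots$ and tend to infinity.

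By Proposition 4.1(b), these are the ranks of rigid local systems with semisimple local monodromies of order dividing $10$. ∎
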